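\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
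\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}

\title[Alpha invariants of Fano weighted complete intersections]
{Alpha invariants of Fano weighted complete intersections\\ via lifts of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth Fano complete intersection of index~$1$ and dimension
at least two, in an ordinary or a weighted projective space, has $\alpha$-invariant
greater than $1/2$, with no restriction on the codimension. We also give a lower
bound for the $\alpha$-invariant of an arbitrary quasi-smooth Fano weighted complete
intersection. The bound is attained in every dimension, and it determines the
invariant when the index is at least the sum of the smallest weight and the
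largest order of a stabilizer.

The proof extends a valuation computing a log canonical threshold to the ambient
polynomial ring. The obstruction to a good extension is a pole of a vector field on a
degeneration of affine space, and we bound the threshold in terms of the order of this pole.
\end{abstract}
\maketitle

\section{Introduction}

The $\alpha$-invariant, or global log canonical threshold, of a klt Fano variety $X$ is
\[
\alpha(X)=\inf\left\{\lct(X;D)\mid 0\le D\sim_\bQ -K_X\right\}.
\]
It goes back to Tian, who showed that an $n$-dimensional Fano manifold with
$\alpha(X)>n/(n+1)$ carries a K\"ahler--Einstein metric (see \cite{Tia87} and the
appendix to \cite{CS08}). In birational geometry the critical value is $1/2$.
Fano varieties with $\alpha>1/2$ cannot be exchanged with one another by a birational
modification of the central fibre of a family \cite{Che09}. Moreover, Stibitz and
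Zhuang \cite{SZ19} proved that a birationally superrigid Fano variety with
$\alpha>1/2$ is K-stable.

Smooth complete intersections of index~$1$ are the classical testing ground for
birational rigidity, so one would like to know whether all of them satisfy
$\alpha>1/2$. This is known for hypersurfaces and, more generally, when the dimension is
at least ten times the codimension (see Subsection~\ref{ss:standard}). The proofs
rest on the fact that, in codimension $c$, a divisor has small multiplicity along
every subvariety of dimension at least $c$. That fact loses its force as $c$ grows.
For an intersection of $n$ quadrics in $\bP^{2n}$ it says nothing.

We answer the question in every codimension, by an argument that does not use
multiplicities and that also applies in weighted projective spaces. Our conventions
on weighted complete intersections are fixed in Setup~\ref{setup:wci}.

\begin{theorem}\label{thm:smooth}
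Let $X=X_{d_1,\dots,d_c}\subset\bP(a_0,\dots,a_N)$ be a smooth Fano weighted complete
intersection of index $1$ and dimension $n\ge2$, where $d_1\le\dots\le d_c$. Then
\[
\alpha(X)\ge 1-\frac1{d_1}\qquad\text{and}\qquad\alpha(X)>\frac12 .
\]
\end{theorem}

The first inequality is an equality for suitable del Pezzo surfaces of degrees
$1$, $2$ and $3$ \cite{Che08}, and for suitable hypersurfaces
$X_{n+1}\subset\bP^{n+1}$ and double spaces $X_{2n}\subset\bP(1^{n+1},n)$
\cite{CP02,CPW14}. We do not expect it to be optimal for ordinary complete
intersections with $c\ge2$. For these, hyperplane sections satisfy the stronger bound
$n/(n+1)$ (Lemma~\ref{lem:hyperplane}), and we do not prove that bound for
arbitrary divisors.

\medskip

We next allow quotient singularities and an arbitrary index. For a quasi-smooth
$X\subset\bP(a_0,\dots,a_N)$, put
\[
m(X):=\max_{p\in X}\ \gcd\{a_i\mid x_i(p)\ne0\}.
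\]
This is the largest order of a stabilizer, and $m(X)=1$ if $X$ is smooth.

\begin{theorem}\label{thm:qs}
Let $X=X_{d_1,\dots,d_c}\subset\bP(a_0,\dots,a_N)$ be a quasi-smooth Fano weighted
complete intersection of index $r$ and dimension $n\ge2$, where $a_0\le\dots\le a_N$
and $d_1\le\dots\le d_c$. Set $a:=\min\{a_0,r\}$. Then
\[
\alpha(X)\ge\frac ar\,\min\left\{1,\ 1-\frac{a+m(X)-r}{d_1}\right\}.
\]
\end{theorem}

\begin{example}[See Section \ref{section:proof-qs}]\label{ex:sharp}
Let $m,k\ge1$, $d=mk+1$ and $n\ge2$, and assume that $r=n+m-mk$ is positive. For
the hypersurface
\[
X=\left(x_0x_{n+1}^k+x_0^d+\dots+x_n^d=0\right)\subset\bP(1^{n+1},m),
\]
which is taken from \cite{CFST26}, both sides of the inequality in
Theorem~\ref{thm:qs} are equal to $\frac1r\min\{1,\frac nd\}$.
\end{example}

When the index is not too small, Theorem \ref{thm:qs} gives the exact value.

\begin{corollary}\label{cor:exact}
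In the situation of Theorem \ref{thm:qs}, if $r\ge a_0+m(X)$, then $\alpha(X)=a_0/r$.
In particular, $\alpha(X)=1/r$ if $X$ is smooth and $r\ge2$.
\end{corollary}

Example \ref{ex:sharp} with $n=mk$ shows that the conclusion can fail for
$r=a_0+m(X)-1$.

\medskip

Here is the idea of the proofs. Write the coordinate ring of $X$ as
$R=P/(F_1,\dots,F_c)$, where $P$ is a polynomial ring. Let $v$ be a valuation computing
the log canonical threshold of some $f\in R$, and let $A$ be its log discrepancy. For
$t\ge A$ we extend $v$ to a valuation $v_t$ on $P$ by giving each $F_j$ the value $t$.
We then ask whether every element of $R$ lifts to $P$ without loss of value. This is so
for large $t$. If it is so for $t=A$, then differentiating a lift of $f$ down to a
constant bounds $v(f)$.

Otherwise there is a smallest such $t$, and $t>A$. The graded ring of $v_t$ is then the
total space of a deformation of $\gr_vR$ with parameters $s_1,\dots,s_c$. This
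deformation is trivial on an open set, but the trivializing vector fields
$\partial/\partial s_j$ must have a pole along some divisor $G$. Quasi-smoothness
bounds the order of the pole from above. On the other hand, $\ord_G$ induces a
valuation on $\gr_vR$, which we test against a log canonical pair obtained by
degenerating $f$. The resulting inequality gives both theorems.

The degeneration that we use is a standard tool in K-stability \cite{LX14,BLX22}.
Passing from derivations of a ring to derivations of an associated graded ring is a
classical device in affine algebraic geometry, used in particular by Makar-Limanov
\cite{ML96}; see also \cite{Fre17}.

\subsection{Structure of the paper}
Section~\ref{section:prelim} fixes the notation and collects facts on valuations of
graded rings. In Section~\ref{section:degeneration} we choose the valuation $v$ and
degenerate $R$. In Section~\ref{section:lifting} we extend $v$ to the polynomial ring
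and describe the graded ring of the extension. The main estimate,
Proposition~\ref{prop:key}, is proved in Section~\ref{section:poles}.
Theorem~\ref{thm:smooth}, Theorem~\ref{thm:qs} and Corollary~\ref{cor:exact} are
deduced in Sections~\ref{section:proof-smooth}, \ref{section:proof-qs} and
\ref{section:proof-cor}.

\subsection{Known results for standard complete intersections}\label{ss:standard}
Cheltsov \cite{Che01} proved that a smooth Fano hypersurface has $\alpha\ge n/(n+1)$ in
index~$1$, and $\alpha=1/r$ in index $r\ge2$. The case of equality is treated in
\cite{CP02,dFEM03}. The multiplicity bound mentioned above is due to Pukhlikov
\cite{Puk02} for hypersurfaces; see \cite{Suz17} for higher codimension. Zhuang
\cite{Zhu20} showed that $\alpha>1/2$ for smooth complete intersections of index~$1$
with $n\ge10c$, in the course of proving their K-stability. For general members of many
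families of index~$1$, one has $\alpha=1$ \cite{Puk05,EP16}.

K-stability has recently been established for general Fano complete intersections other
than linear spaces and quadrics \cite{CDG26}, and for smooth hypersurfaces of index~$1$ in
quadrics \cite{Hu26}. By itself, K-semistability only gives $\alpha\ge1/(n+1)$ \cite{FO18}.

\subsection{Known results for weighted complete intersections}\label{ss:weighted}
The $\alpha$-invariants of quasi-smooth del Pezzo hypersurfaces of index~$1$ are studied
in \cite{CPS10}, and those of double spaces in \cite{CPW14}. Kim, Okada and Won
\cite{KOW23} proved that $\alpha\ge1/2$ for all quasi-smooth members of the $95$
families of terminal Fano threefold hypersurfaces of index~$1$. They treated general
members of birationally rigid families of higher codimension in \cite{KOW18}.
In arbitrary dimension, Sano and Tasin \cite{ST24} obtained $\alpha\ge n/(n+1)$ for
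hypersurfaces of index~$1$ whose degree is divisible by all the weights, under an
additional hypothesis.

\section{Preliminaries}\label{section:prelim}

We work over $\bC$ and use the terminology of \cite{KM98}. A \emph{divisorial valuation}
is a positive rational multiple of the order of vanishing along a prime divisor on some
normal model. The log discrepancy of a pair $(Y,\Delta)$ at $u$ is denoted by
$A_{Y,\Delta}(u)$. An \emph{lc place} of an lc pair is a divisorial valuation with log
discrepancy zero, considered up to scaling.

\begin{setup}\label{setup:wci}
Let $P=\bC[x_0,\dots,x_N]$ be graded by $\deg x_i=a_i$, where $1\le a_0\le\dots\le a_N$.
Let $F_1,\dots,F_c\in(x_0,\dots,x_N)^2$ be a homogeneous regular sequence of degrees
$d_1\le\dots\le d_c$, with $c\ge1$ and $n:=N-c\ge2$. Set
\[
R:=P/(F_1,\dots,F_c),\qquad C:=\Spec R,\qquad C^*:=C\setminus\{0\},\qquad X:=\Proj R .
\]
We assume that $X$ is well-formed, that it is quasi-smooth (that is, $C^*$ is smooth),
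and that the index $r:=\sum a_i-\sum d_j$ is positive. We write $m:=m(X)$ and
$a:=\min\{a_0,r\}$.
\end{setup}

The condition $F_j\in(x_0,\dots,x_N)^2$ holds whenever $X$ is not an intersection with a
linear cone. It implies that $d_1\ge2a_0$. The ring $R$ is a normal Gorenstein domain, and
its canonical module is generated by a form of degree $r$. The variety $X$ has cyclic
quotient singularities, $H^0(X,\cO_X(k))=R_k$ and $\cO_X(-K_X)\simeq\cO_X(r)$; see
\cite{Dol82,IF00}. Hence
\begin{equation}\label{eq:alpha}
r\,\alpha(X)=\inf\left\{k\cdot\lct(X;\dv f)\mid k\ge1,\ 0\ne f\in R_k\right\}.
\end{equation}
A smooth well-formed weighted complete intersection is quasi-smooth and avoids the
singular locus of the ambient space, so it has $m=1$ (see \cite[\S2]{PS20}).

A valuation on the fraction field of a graded domain is \emph{homogeneous} if it is
invariant under the $\bG_m$-action given by the grading.

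\begin{lemma}\label{lem:twist}
Let $S=\bigoplus_{k\ge0}S_k$ be a finitely generated normal graded domain of dimension
$n+1$ with $S_0=\bC$. Assume that $\Frac S$ contains a nonzero element of degree $1$, and that
the canonical module of $S$ is generated by a form $\Omega$ of degree $r$. Let $u$ be a
homogeneous valuation on $\Frac S$ which is divisorial or trivial.
\begin{enumerate}
\item For $M\in\bQ$, there is a homogeneous valuation $u_M$, divisorial or trivial,
such that $u_M(\phi)=u(\phi)+M\deg\phi$ for all homogeneous $\phi$.
\item One can write $\Omega=g\,\frac{dz_0}{z_0}\wedge\dots\wedge\frac{dz_n}{z_n}$ with
$g,z_0,\dots,z_n\in\Frac S$ in such a way that
\[
A_{\Spec S}(u_M)=u(g)+Mr
\]
whenever $u_M$ is nontrivial and nonnegative on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Frac S=K(z_0)$, where $K$ is the subfield of degree $0$ and $\deg z_0=1$.
Homogeneity means that $u(\sum\phi_iz_0^i)=\min_i\{u(\phi_i)+iu(z_0)\}$ for $\phi_i\in K$.
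Replacing $u(z_0)$ by $u(z_0)+M$ in this formula defines $u_M$.

By Abhyankar's inequality, the restriction of a divisorial valuation to a subfield is
divisorial or trivial. If $u|_K$ is trivial, let $z_1,\dots,z_n$ be any transcendence
basis of $K$. Otherwise, let $z_1$ be a uniformizer of $u|_K$, and let $z_2,\dots,z_n$ be
units whose residues form a transcendence basis of its residue field. Then each $u_M$ is
monomial in $z_0,\dots,z_n$ with rational weights. So, if $u_M$ is nontrivial, the form
$\bigwedge dz_i/z_i$ has a pole of order exactly one along the corresponding divisor.
This gives $A_{\Spec S}(u_M)=u_M(g)$, and $g$ is homogeneous of degree $r$.
\end{proof}

A \emph{homogeneous boundary} is a finite sum $\Delta=\sum c_i\dv(g_i)$ with
$c_i\in\bQ_{\ge0}$ and $0\ne g_i\in R$ homogeneous. We regard it as a divisor both on $X$ and on
$C$, and we set $\deg\Delta:=\sum c_i\deg g_i$.

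\begin{lemma}\label{lem:cone}
Restriction to $\bC(X)$ identifies the homogeneous divisorial valuations centered on
$C^*$ with the divisorial valuations on $X$. Under this identification
$A_{C,\Delta}=A_{X,\Delta}$ for every homogeneous boundary $\Delta$.

If $(X,\Delta)$ is lc and $\deg\Delta\le r$, then $(C,\Delta)$ is lc. If moreover
$\deg\Delta<r$, then the lc places of $(C,\Delta)$ correspond exactly to those of
$(X,\Delta)$.
\end{lemma}

\begin{proof}
Locally, $C^*\to X$ has the form $(U\times\bG_m)/\Lambda\to U/\Lambda$, where $U$ is smooth
and $\Lambda$ is a finite cyclic group. By well-formedness, $\Lambda$ acts on $U$ freely in
codimension one. This gives the first two assertions.

An equivariant log resolution shows that log canonicity of $(C,\Delta)$ can be tested on
homogeneous valuations, and that all lc places are homogeneous. Each homogeneous
divisorial valuation centered on $C$ is of the form $u_M$, where $M\ge0$ and $u$ is trivial
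or centered on $C^*$. By Lemma~\ref{lem:twist}, its log discrepancy is
$A_{C,\Delta}(u)+M(r-\deg\Delta)$, where the first term is zero if $u$ is trivial.
\end{proof}

\begin{remark}\label{rem:log}
Let $G$ be a prime divisor on a normal variety. Consider a wedge product of forms
$d\phi/\phi$ and $d\psi$, where the $\phi$ are nonzero rational functions and the $\psi$ are
regular at the generic point of $G$. Such a product is a logarithmic form, so it has at most
a simple pole along $G$.
\end{remark}

\section{Degeneration process}\label{section:degeneration}

The following notation is in force in Sections \ref{section:degeneration}--\ref{section:poles}.

\begin{setup}\label{setup:f}
Under Setup \ref{setup:wci}, let $0\ne f\in R_k$ with $k\ge1$, and set
$\lambda:=k\cdot\lct(X;\dv f)$. We assume that $\lambda<r$.
\end{setup}

For a valuation $v$ which is nonnegative on $R$, we write $\bar R:=\gr_vR$ and
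$\bar C:=\Spec\bar R$. The initial form of $0\ne g\in R$ is denoted by $\bar g\in\bar R$.
If $v$ is homogeneous, then $\bar R$ has two gradings: the \emph{degree}, inherited from
$R$, and the \emph{weight}, given by $v$.

The next proposition is a version for cones of the degeneration attached to an lc place
of a complement (cf.\ \cite[Appendix A]{BLX22}). We prove it in the form that we need.

\begin{proposition}\label{prop:degeneration}
There are a homogeneous valuation $v=\ord_E$, with $E$ a prime divisor over $C^*$, and an
element $h\in R_\ell$ with $\ell\ge1$ and $v(h)=0$, such that the following hold.
\begin{enumerate}
\item The log discrepancy $A:=A_C(v)$ is equal to $\frac\lambda k\,v(f)$.
\item The ring $\bar R$ is a finitely generated normal Gorenstein domain.
\item The pair $\left(\bar C,\ \frac\lambda k\dv\bar f+\frac{r-\lambda}{\ell}\dv\bar h\right)$ is lc.
\end{enumerate}
\end{proposition}

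\begin{proof}
\noindent\textbf{Step 1: choice of $v$ and $h$.}
We use the usual tie-breaking. Set $\Delta_0:=\frac\lambda k\dv f$, and take a projective log
resolution $\sigma\colon Y\to X$ of $(X,\Delta_0)$. Let the $E_i$ be the exceptional divisors
and the strict transforms of the components of $\Delta_0$. Since $X$ is $\bQ$-factorial, we
can write $\sigma^*\cO_X(1)\sim_\bQ L+\sum e_iE_i$, where the $e_i>0$ are general small rational
numbers and $L$ is a general effective ample $\bQ$-divisor with small coefficients. The
right-hand side is the pull-back of a homogeneous boundary $\Gamma$ of degree $1$.

Let $\eta$ be the minimum of $A_X(E_i)/e_i$ over those $E_i$ which are lc places of
$(X,\Delta_0)$. It is attained by a single divisor $E_X$. For small $\varepsilon\in\bQ_{>0}$, the
boundary $\Delta':=(1-\varepsilon)\Delta_0+\varepsilon\eta\Gamma$ has degree less than $r$, the
pair $(X,\Delta')$ is lc, and $E_X$ is its only lc place. Let $v=\ord_E$ be the valuation on
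$C$ which corresponds to a multiple of $\ord_{E_X}$. By Lemma~\ref{lem:cone}, assertion (1)
holds, and $v$ is the only lc place of the lc pair $(C,\Delta')$.

Take $\ell\ge r$ divisible by all the $a_i$, and let $h\in R_\ell$ be general. Then $v(h)=0$. Set
$\Delta:=\Delta_0+\frac{r-\lambda}\ell\dv h$. By Bertini's theorem and Lemma~\ref{lem:cone},
the pair $(C,\Delta)$ is lc, and $v$ is one of its lc places.

\smallskip
\noindent\textbf{Step 2: finite generation.}
Consider the normal domain
\[
\cR:=\bigoplus_{p\in\bZ}\{g\in R\mid v(g)\ge p\}\,\tau^{-p}\subset R[\tau^{\pm1}],
\]
which satisfies $\cR/\tau\cR=\bar R$. For small $\varepsilon'>0$, the pair
$(X,(1-\varepsilon')\Delta')$ is klt and log Fano, and its log discrepancy at $E_X$ is less
than $1$. By \cite[Corollary 1.4.3]{BCHM10}, there is a $\bQ$-factorial model
$\sigma'\colon Y'\to X$ which contains $E_X$ and has no other exceptional divisor. It is of Fano
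type, so the algebra
\[
\bigoplus_{j\ge0,\ p\in\bZ}H^0\left(Y',\sigma'^*\cO_X(j\ell)\otimes\cO_{Y'}(-pE_X)\right)
\]
is finitely generated \cite[Corollary 1.3.2]{BCHM10}. This is a Veronese subalgebra of $\cR$.
The domain $\cR$ is integral over it, and the extension of fraction fields is finite. Hence
$\cR$ is finitely generated.

\smallskip
\noindent\textbf{Step 3: singularities.}
Set $\cC:=\Spec\cR$. The natural morphism $\pi\colon\cC\to C\times\bA^1$ is an isomorphism over
$\{\tau\ne0\}$. The divisor $\bar C=\dv\tau$ is prime, and $\ord_{\bar C}$ is the monomial valuation
with weights $(1,1)$ along $E\times\bA^1$ and $\{\tau=0\}$. Therefore
\[
K_\cC+\bar C=\pi^*\left(K_{C\times\bA^1}+C\times\{0\}\right)+A\,\bar C,
\]
and in particular $K_\cC\sim0$.

For a homogeneous boundary $\Theta=\sum c_i\dv(g_i)$, put
$\tilde\Theta:=\sum c_i\dv(g_i\tau^{-v(g_i)})$. If $v(\Theta)=A$, then
$(\cC,\bar C+\tilde\Theta)$ is the crepant pull-back of
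$(C\times\bA^1,\ C\times\{0\}+\Theta\times\bA^1)$. Hence $(\cC,\bar C+\tilde\Delta)$ and
$(\cC,\bar C+\tilde\Delta')$ are lc.

Since $v$ is the only lc place of $(C,\Delta')$, each lc place of
$(\cC,\bar C+\tilde\Delta')$ is monomial along $E\times\bA^1$ and $\{\tau=0\}$, with some weights
$(w_1,w_2)$. Its value on $\tilde\Delta'$ is $(w_1-w_2)A$. So it is an lc place of
$(\cC,\bar C)$ only if $w_1=w_2$, which shows that $(\cC,\bar C)$ is plt. By adjunction
\cite[\S5.4]{KM98}, the variety $\bar C$ is normal and klt with $K_{\bar C}\sim0$, and (3) holds.
As klt singularities are Cohen--Macaulay, (2) follows.
\end{proof}

We fix $v$, $A$ and $h$ as in Proposition \ref{prop:degeneration}.

\section{Lifting process}\label{section:lifting}

\subsection{Extensions of the valuation}
Write $\partial_i:=\partial/\partial x_i$. The center of $v$ lies in the smooth variety $C^*$. So
there is a set $I$ of $c$ indices such that the minor
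$J:=\det(\partial_iF_j)_{i\in I,\,1\le j\le c}$ satisfies $v(J|_C)=0$. The functions
$F_1,\dots,F_c$ and $x_i$ $(i\notin I)$ are \'etale coordinates on $\Spec P[J^{-1}]$. Let
$\nabla_1,\dots,\nabla_c$ and $\delta_i$ $(i\notin I)$ be the corresponding partial derivatives, and
put $\delta_i:=0$ for $i\in I$. These derivations commute, each $\delta_i$ descends to
$R[J^{-1}]$, and
\begin{equation}\label{eq:chain}
\partial_i=\sum_{j=1}^c(\partial_iF_j)\,\nabla_j+\delta_i\qquad(0\le i\le N).
\end{equation}

\begin{lemma}\label{lem:loss}
We have $v(\delta_ig)\ge v(g)-A$ for all $g\in R[J^{-1}]$.
\end{lemma}

\begin{proof}
We may assume that $i\notin I$ and $g\ne0$. The form $dx:=\bigwedge_{l\notin I}dx_l$ on $C$
vanishes to order $A-1$ along $E$. By Remark \ref{rem:log}, the form
\[
\frac{\delta_ig}{g}\,dx=\pm\frac{dg}g\wedge\bigwedge_{l\notin I,\ l\ne i}dx_l
\]
has at most a simple pole along $E$.
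\end{proof}

For $g\in P[J^{-1}]$ and $\beta\in\bZ_{\ge0}^c$, set
$g_\beta:=\frac1{\beta!}(\nabla^\beta g)|_C$. The Taylor expansion
\[
P[J^{-1}]\to R[J^{-1}][[s_1,\dots,s_c]],\qquad g\mapsto\sum_\beta g_\beta s^\beta,
\]
is an injective ring homomorphism. It sends $F_j$ to $s_j$ and turns $\nabla_j$ into
$\partial_{s_j}:=\partial/\partial s_j$, while $\delta_i$ acts on the coefficients. The valuation
$v$ is nonnegative on $R[J^{-1}]$, and the associated graded ring is $B:=\bar R[\bar J^{-1}]$.

\begin{definition}\label{def:vt}
For a real number $t\ge A$ and $0\ne g\in P[J^{-1}]$, set
\[
v_t(g):=\min_\beta\left\{v(g_\beta)+t|\beta|\right\},\qquad
\ini_t(g):=\sum\overline{g_\beta}\,s^\beta\in B[s_1,\dots,s_c],
\]
where the sum runs over the finitely many $\beta$ attaining the minimum. Then $v_t$ is a
valuation and $\ini_t$ is multiplicative. Let $\bar P_t\subset B[s]$ be the subalgebra spanned by
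the $\ini_t(g)$ with $g\in P$ homogeneous.
\end{definition}

We give $s_j$ degree $d_j$ and weight $t$. Then $\bar P_t$ is bigraded, and each of its nonzero
bihomogeneous elements is the initial form of a homogeneous polynomial. Its degrees are
nonnegative, and its part of degree $0$ is $\bC$.

For $g\in P$, let $g^\circ$ be the class of $g|_C$ in $R/\{v>0\}$, which is the weight zero part
of $\bar R$. The map $g\mapsto g^\circ$ is a ring homomorphism with image in
$\bar R\cap\bar P_t$, and $J^\circ=\bar J$. Define $B$-linear derivations of $B[s]$ by
\begin{equation}\label{eq:Di}
D_i:=\sum_{j=1}^c(\partial_iF_j)^\circ\,\partial_{s_j}\qquad(0\le i\le N).
\end{equation}
The derivation $D_i$ has degree $-a_i$ and weight $-t$.

\begin{lemma}\label{lem:constant}
We have $v_t(\partial_ig)\ge v_t(g)-t$ for all $g\in P$. If $t>A$, then
$D_i(\bar P_t)\subset\bar P_t$.
\end{lemma}

\begin{proof}
The derivation $\nabla_j$ lowers $v_t$ by at most $t$. By Lemma \ref{lem:loss}, the derivation
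$\delta_i$ lowers it by at most $A$. The first assertion follows from \eqref{eq:chain}. If $t>A$,
the same formula shows that the part of $\partial_ig$ of weight $v_t(g)-t$ is $D_i(\ini_tg)$. So
$D_i(\ini_tg)$ is either zero or equal to $\ini_t(\partial_ig)$.
\end{proof}

\subsection{The lifting threshold}

\begin{definition}
Let $0\ne g\in R$ be homogeneous. A \emph{$t$-lift} of $g$ is a homogeneous polynomial
$\tilde g\in P$ with $\tilde g|_C=g$ and $v_t(\tilde g)\ge v(g)$. In that case
$v_t(\tilde g)=v(g)$ and $\ini_t(\tilde g)|_{s=0}=\bar g$. We call $t\ge A$ \emph{admissible} if every
nonzero homogeneous element of $R$ has a $t$-lift.
\end{definition}

\begin{lemma}\label{lem:threshold}
\begin{enumerate}
\item Let $y_1,\dots,y_q\in R$ be homogeneous elements whose initial forms generate $\bar R$. If
each $y_l$ has a $t$-lift, then $t$ is admissible.
\item There is a smallest admissible number $t_0$.
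\item If $t_0=A$, then $\lambda\ge a_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The valuation $v$ takes finitely many values on each graded piece of $R$. By descending
induction on $v(g)$, every homogeneous $g$ is a linear combination of monomials in the $y_l$
which have degree $\deg g$ and value at least $v(g)$. Substituting $t$-lifts for the $y_l$ gives a
$t$-lift of $g$.

(2) Fix $y_1,\dots,y_q$ as in (1). The $t$-lifts of $y_l$ form an affine subspace $L_l(t)$ of a graded
piece of $P$. It increases with $t$, it is nonempty for large $t$, and
$L_l(t)=\bigcap_{t'>t}L_l(t')$. A nested family of nonempty affine subspaces of a
finite-dimensional space has nonempty intersection. Hence the infimum of the admissible
numbers is admissible.

(3) Let $\tilde f$ be an $A$-lift of $f$. Some partial derivative of $\tilde f$ of order at most
$k/a_0$ is a nonzero constant. Lemma \ref{lem:constant} gives $v(f)=v_A(\tilde f)\le kA/a_0$.
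Thus $\lambda=kA/v(f)\ge a_0$.
\end{proof}

\begin{setup}\label{setup:critical}
Under Setup \ref{setup:f}, assume that $\lambda<a_0$. Then $t:=t_0$ is greater than $A$. We write
$\bar P:=\bar P_t$.
\end{setup}

We will use Taylor's formula in the form
\begin{equation}\label{eq:taylor}
\psi|_{s=0}=\sum_\beta\frac{(-s)^\beta}{\beta!}\,\partial_s^\beta\psi\qquad(\psi\in B[s]).
\end{equation}

\begin{proposition}\label{prop:structure}
Under Setup \ref{setup:critical}, the following hold.
\begin{enumerate}
\item The ring $\bar P$ is free over $\bC[s_1,\dots,s_c]$, and setting $s=0$ induces an isomorphism
$\bar P/(s_1,\dots,s_c)\simeq\bar R$. Moreover, $\bar P$ is a finitely generated normal Gorenstein
domain.
\item We have $\bar P[\bar J^{-1}]=B[s]$.
\item The canonical module of $\bar R$ has a generator $\Omega$ of degree $r$ such that the rational
form $\omega:=\Omega\wedge ds_1\wedge\dots\wedge ds_c$ generates the canonical module of $\bar P$.
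\item For some $j$, the derivation $\partial_{s_j}$ does not preserve $\bar P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose homogeneous elements $g_\nu\in R$ whose initial forms are a basis of $\bar R$, and choose
$t$-lifts $\tilde g_\nu$. The $g_\nu$ are a basis of $R$, so the products $F^\beta\tilde g_\nu$ span $P$.
The initial form of such a product is $s^\beta\ini_t(\tilde g_\nu)$, and its term of lowest order in $s$
is $s^\beta\bar g_\nu$. So these initial forms are linearly independent. Consequently no cancellation
of initial forms occurs in a linear combination of the $F^\beta\tilde g_\nu$, and the
$s^\beta\ini_t(\tilde g_\nu)$ are a basis of $\bar P$. This proves the first sentence.

Finite generation follows from the graded Nakayama lemma. Both normality and the Gorenstein
property pass to a local ring from its quotient by a regular sequence. By
Proposition~\ref{prop:degeneration}, they hold at the vertex of $\Spec\bar P$. As the grading is
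positive, they hold everywhere.

(2) The matrix $\left((\partial_iF_j)^\circ\right)_{i\in I,\,j}$ has determinant $\bar J$. By
\eqref{eq:Di} and Lemma \ref{lem:constant}, each $\partial_{s_j}$ preserves $\bar P[\bar J^{-1}]$. By (1)
and \eqref{eq:taylor}, this ring contains $\bar R$, and so it equals $B[s]$.

(3) The canonical module of $\bar P$ is graded and invertible, so it has a homogeneous generator
$\omega'$. By adjunction, the residue $\Omega$ of $\omega'/(s_1\cdots s_c)$ along $\bar C$ generates the
canonical module of $\bar R$. Both $\omega'$ and $\omega$ generate the canonical module of $B[s]$.
Their ratio is a unit of $B[s]$, and hence lies in $B$. Taking residues shows that it is $\pm1$.
Finally, the Gorenstein rings $\bar R$ and $R$ have the same Hilbert series, so $\deg\Omega=r$.

(4) Assume that all the $\partial_{s_j}$ preserve $\bar P$. Then $\bar R\subset\bar P$ by (1) and
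\eqref{eq:taylor}. So there are homogeneous polynomials $Y_1,\dots,Y_q\in P$ whose initial forms
$\ini_t(Y_l)$ do not involve $s$ and generate $\bar R$. Put $y_l:=Y_l|_C$. Then
$\bar y_l=\ini_t(Y_l)$ and
\[
v\left((Y_l)_\beta\right)+t|\beta|>v(y_l)\qquad\text{for all }\beta\ne0 .
\]
If $|\beta|>v(y_l)/A$, this inequality remains true when $t$ is replaced by any $t'\ge A$. Only
finitely many $\beta$ are left, so all the inequalities hold for some $t'$ with $A\le t'<t$. Then
$Y_l$ is a $t'$-lift of $y_l$, and $t'$ is admissible by Lemma \ref{lem:threshold}~(1). This
contradicts the minimality of $t$.
\end{proof}

\section{Bounds on poles and log canonical thresholds}\label{section:poles}

In this section we work under Setup \ref{setup:critical}.

\begin{definition}
Let $G$ be a prime divisor on $\Spec\bar P$, with local ring $\cO_G$ and uniformizer $\pi_G$. Let
$b_j(G)$ be the order of the pole of $\partial_{s_j}$ along $G$, that is, the least integer $b\ge0$
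such that $\pi_G^b\,\partial_{s_j}$ preserves $\cO_G$. Set
\[
\mu(G):=\min\left\{\frac{\ord_G(x_i^\circ)}{a_i}\ \Big|\ x_i^\circ\ne0\right\}\ge0 .
\]
Some $x_i^\circ$ is nonzero, because the center of $v$ is not the vertex of $C$.
\end{definition}

\begin{lemma}\label{lem:poles}
Every prime divisor $G$ on $\Spec\bar P$ has the following properties.
\begin{enumerate}
\item $b_j(G)\le(d_j-a_0)\,\mu(G)$ for all $j$.
\item If $\mu(G)>0$, then $\mu(G)\ge1/m$.
\item $\ord_G(\partial_s^\beta\psi)\ge-\sum_j\beta_jb_j(G)$ for all $\psi\in\cO_G$ and all $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\ord_G$ to a finite extension of $\Frac\bar P$ which contains an element $\varpi$ of order
$\mu(G)$, and let $V$ be the valuation ring. The point
\[
p:=\left(\varpi^{-a_0}x_0^\circ,\dots,\varpi^{-a_N}x_N^\circ\right)
\]
has coordinates in $V$, and at least one of them is a unit. Also
$F_j(p)=\varpi^{-d_j}F_j^\circ=0$. So the reduction of $p$ is a point of $C^*$ over the residue
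field of $V$.

(1) By quasi-smoothness, the matrix with entries
$(\partial_iF_j)(p)=\varpi^{a_i-d_j}(\partial_iF_j)^\circ$ has a $c\times c$ minor which is a unit of $V$.
For $\psi\in\cO_G$, formula \eqref{eq:Di} reads
\[
\varpi^{a_i}D_i\psi=\sum_{j}(\partial_iF_j)(p)\cdot\varpi^{d_j}\partial_{s_j}\psi .
\]
By Lemma \ref{lem:constant}, the left-hand side has order at least $a_0\mu(G)$ for every $i$. Solving
the linear system, we see that the same is true of each $\varpi^{d_j}\partial_{s_j}\psi$.

(2) Let $m'$ be the greatest common divisor of those $a_i$ for which the $i$-th coordinate of $p$ is
a unit. Some closed point of $C^*$ has exactly these coordinates nonzero, so $m'\le m$. For each such
$i$, the number $a_i\mu(G)=\ord_G(x_i^\circ)$ is an integer. Hence $m'\mu(G)$ is an integer.

(3) If $\mu(G)=0$, then all the $b_j(G)$ vanish by (1), and there is nothing to prove. Otherwise, take
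$x_i^\circ\ne0$ and write $x_i^\circ=\pi_G^e\epsilon$, with $e>0$ and $\epsilon$ a unit of $\cO_G$. Since
$\partial_{s_j}x_i^\circ=0$, the function
\[
\frac{\partial_{s_j}\pi_G}{\pi_G}=-\frac1e\cdot\frac{\partial_{s_j}\epsilon}{\epsilon}
\]
has order at least $-b_j(G)$. It follows that $\partial_{s_j}$ lowers the order of every rational
function by at most $b_j(G)$.
\end{proof}

By Proposition \ref{prop:structure}~(4) and the normality of $\bar P$, there are pairs $(j,G)$ with
$b_j(G)>0$. For each of them, $\mu(G)>0$ by Lemma \ref{lem:poles}~(1), and $G$ is a component of
$\{\bar J=0\}$ by Proposition \ref{prop:structure}~(2). In particular, there are only finitely many such
pairs. We fix one, say $(j_0,G)$, for which the ratio $b_j(G)/(d_j\mu(G))$ is largest, and we write
\[
d:=d_{j_0},\qquad b:=b_{j_0}(G),\qquad\mu:=\mu(G),\qquad\rho:=\frac b{d\mu}.
\]
Then
\begin{equation}\label{eq:range}
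1\le b\le(d-a_0)\mu,\qquad \mu\ge\frac1m,\qquad 0<\rho<1,
\end{equation}
and $b_j(G')\le\rho\,d_j\,\mu(G')$ for every $j$ and every prime divisor $G'$ on $\Spec\bar P$.

Through the inclusion $\bar R\subset B[s]$, the elements of $\bar R$ are rational functions on
$\Spec\bar P$. They may have poles along $G$, and the next lemma limits these poles.

\begin{lemma}\label{lem:fpole}
We have $\ord_G(\bar f)\ge-\dfrac{\rho}{1-\rho}\,k\mu$.
\end{lemma}

\begin{proof}
Let $\hat f\in\bar P$ be the initial form of a $t$-lift of $f$, so that $\hat f|_{s=0}=\bar f$. Take $\beta$
such that $\psi:=\partial_s^\beta\hat f$ is nonzero, and put $q:=\sum\beta_jd_j$. Then $\psi$ has degree
$k-q$. By Lemma \ref{lem:poles}~(3),
\[
\ord_{G'}(\psi)\ge-\rho\,q\,\mu(G')
\]
for every prime divisor $G'$. Fix $i$ with $x_i^\circ\ne0$. For sufficiently divisible $M>0$, the function
$\psi^M(x_i^\circ)^{M\rho q/a_i}$ has no poles, so it is a nonzero element of $\bar P$. Its degree
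$M(k-(1-\rho)q)$ is therefore nonnegative. Thus $q\le k/(1-\rho)$, and
$\ord_G(\psi)\ge-\rho k\mu/(1-\rho)$. Now apply \eqref{eq:taylor} to $\hat f$.
\end{proof}

\begin{lemma}\label{lem:discrepancy}
Set $b':=\max_jb_j(G)$. Then
\[
1-b'\ \ge\ \frac\lambda k\,\ord_G(\bar f)+(r-\lambda)\mu .
\]
\end{lemma}

\begin{proof}
Let $u$ be the restriction of $\ord_G$ to $\Frac\bar R$. It is nontrivial because $\mu>0$, so it is
divisorial. It is homogeneous because $G$ is a component of $\{\bar J=0\}$. The ring $\bar R$ has the
same Hilbert function as $R$, so its fraction field has nonzero elements of degree $1$. Hence Lemma
\ref{lem:twist} applies to $\bar R$, $\Omega$ and $u$. Write $\Omega=g\bigwedge_{i=0}^n dz_i/z_i$ as in
that lemma.

For large $M$, the valuation $u_M$ is centered on $\bar C$. Proposition \ref{prop:degeneration}~(3) gives
\[
u(g)+Mr\ge\frac\lambda k\left(u(\bar f)+Mk\right)+\frac{r-\lambda}\ell\left(u(\bar h)+M\ell\right),
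\]
and the terms involving $M$ cancel. Since $\bar h=h^\circ$ is a polynomial of degree $\ell$ in the
$x_i^\circ$, we have $u(\bar h)\ge\ell\mu$. Therefore
\[
u(g)\ge\frac\lambda k\,\ord_G(\bar f)+(r-\lambda)\mu .
\]

It remains to prove that $u(g)\le1-b'$. Choose $j$ and $\psi\in\cO_G$ with
$\ord_G(\partial_{s_j}\psi)=-b'$. The form $\bigwedge dz_i/z_i$ has top degree on $\bar C$, so
\[
\bigwedge_{i=0}^n\frac{dz_i}{z_i}\wedge d\psi\wedge\bigwedge_{l\ne j}ds_l
=\pm\frac{\partial_{s_j}\psi}{g}\,\omega .
\]
By Remark \ref{rem:log}, the left-hand side has at most a simple pole along $G$. By Proposition
\ref{prop:structure}~(3), the form $\omega$ has neither a zero nor a pole along $G$. Hence
$-b'-u(g)\ge-1$.
\end{proof}

\begin{proposition}\label{prop:key}
Under Setup \ref{setup:critical}, we have
\[
\lambda\ \ge\ \left(1-\frac b{d\mu}\right)\left(r+\frac{b-1}\mu\right)
\ \ge\ a\left(1-\frac{a+\mu^{-1}-r}{d}\right).
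\]
\end{proposition}

\begin{proof}
Since $b\le b'$, Lemmas \ref{lem:fpole} and \ref{lem:discrepancy} give
\[
1-b\ge-\frac{\lambda\rho}{1-\rho}\,\mu+(r-\lambda)\mu=\mu\left(r-\frac\lambda{1-\rho}\right).
\]
This is the first inequality. For the second, put $e:=\mu^{-1}$ and
\[
\Phi(\theta):=\frac{(d-\theta)(r-e+\theta)}{d}.
\]
The middle term of the statement is $\Phi(b/\mu)$, and the last term is $\Phi(d-a)$. By
\eqref{eq:range}, we have $e\le b/\mu\le d-a$. The function $\Phi$ is concave, and
\[
\Phi(e)-\Phi(d-a)=\frac{(r-a)(d-a-e)}{d}\ge0 .
\]
Hence $\Phi(b/\mu)\ge\Phi(d-a)$.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}\label{section:proof-smooth}

For the strict inequality we need a bound for hyperplane sections. The argument is
standard; compare \cite{CP02} for the case of hypersurfaces.

\begin{lemma}\label{lem:hyperplane}
Under Setup \ref{setup:wci}, assume that $X$ is smooth and $r=1$. Then
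$\lct(X;\dv y)\ge n/(n+1)$ for every $0\ne y\in P_1$.
\end{lemma}

\begin{proof}
Since $d_1\ge2$, the form $y$ does not vanish on $X$. Put $H:=\dv y$, and suppose that $H$ is singular
along an irreducible curve $Z$. On the punctured cone over $Z$ we can write $dy=\sum\phi_j\,dF_j$. The
functions $\phi_j$ are unique and regular, and they are homogeneous of degree $1-d_j<0$. They are
sections of negative line bundles on $Z$, so they vanish. This is impossible, since $y$ is a nonzero
linear form. Thus $H$ has isolated singularities.

For $0<\gamma<1$, the multiplier ideal $\cJ:=\cJ(X,\gamma H)$ therefore has finite cosupport. As
$H\sim-K_X$, Nadel's vanishing theorem gives $H^1(X,\cJ)=0$. So $\cO_X/\cJ$ has length at most $1$, and
$\cJ_p\supset\fm_p$ for every $p\in X$. If a prime divisor $E'$ over $X$ has center $p$, it follows that
\[
\gamma\ord_{E'}(H)<A_X(E')+\ord_{E'}(\fm_p)\le\frac{n+1}n\,A_X(E').
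\]
If the center of $E'$ has positive dimension, then $\ord_{E'}(H)\le A_X(E')$. Letting $\gamma\to1$
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Here $r=a=m=1$. Let $0\ne f\in R_k$ satisfy $\lambda=k\cdot\lct(X;\dv f)<1$. Then we are in Setup
\ref{setup:critical}, and Proposition \ref{prop:key} gives
\begin{equation}\label{eq:index-one}
\lambda\ge1-\frac1{d\mu}\ge1-\frac1{d_1}\ge\frac12 .
\end{equation}
By \eqref{eq:alpha}, this proves the first inequality.

Assume that $\alpha(X)=1/2$. By Birkar's theorem \cite[Theorem 1.7]{Bir21}, if the $\alpha$-invariant of
a klt Fano variety is at most $1$, then it is computed by some effective $D\sim_\bQ-K_X$. So we can choose
$f$ with $\lambda=1/2$, and then $v(f)=2kA$. From \eqref{eq:index-one} and \eqref{eq:range} we obtain
\[
d=2,\qquad\mu=1,\qquad b=1,\qquad\rho=\tfrac12 .
\]
Lemmas \ref{lem:discrepancy} and \ref{lem:fpole} now read
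\[
0\ge1-b'\ge\frac1{2k}\ord_G(\bar f)+\frac12\ge0 .
\]
Hence $b'=1$ and $\ord_G(\bar f)=-k$.

Let $\hat f\in\bar P$ be the initial form of a $t$-lift of $f$. By \eqref{eq:taylor} and Lemma
\ref{lem:poles}~(3), we have $\partial_s^\beta\hat f\ne0$ for some $\beta$ with $|\beta|\ge k$. Each
$\partial_{s_j}$ is a $B$-linear combination of the $B$-linear derivations $D_i$. So there are indices
$i_1,\dots,i_k$ such that
\[
D_{i_1}\cdots D_{i_k}\hat f\ne0 .
\]
This is an element of $\bar P$ of degree $k-\sum_la_{i_l}$ and weight $v(f)-kt$. Therefore all the $a_{i_l}$
are equal to $1$, the element is a constant, and $t=v(f)/k=2A$.

It follows that $D_{i_2}\cdots D_{i_k}\hat f$ is a nonzero element of $\bar P$ of degree $1$ and weight
$2A$. It is the initial form of some $0\ne y\in P_1$, and $v(y|_C)\ge v_t(y)=2A$. Thus
$\lct(X;\dv y)\le1/2$. Since $n\ge2$, this contradicts Lemma \ref{lem:hyperplane}.
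\end{proof}

\section{Proof of Theorem \ref{thm:qs}}\label{section:proof-qs}

\begin{proof}[Proof of Theorem \ref{thm:qs}]
Let $0\ne f\in R_k$ and $\lambda=k\cdot\lct(X;\dv f)$. In view of \eqref{eq:alpha}, we may assume that
$\lambda<a=\min\{a_0,r\}$. Then Proposition \ref{prop:key} applies. Since $\lambda<a$, it shows that
$a+\mu^{-1}-r$ is positive. Using $\mu^{-1}\le m$ and $d\ge d_1$, we get
\[
\lambda\ge a\left(1-\frac{a+\mu^{-1}-r}d\right)\ge a\left(1-\frac{a+m-r}{d_1}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the assertion in Example \ref{ex:sharp}]
The hypersurface is quasi-smooth and well-formed, with $a=1$ and $m(X)=m$. Since $d-(1+m-r)=n$, the
bound of Theorem \ref{thm:qs} is $\frac1r\min\{1,\frac nd\}$. In the orbifold chart at $[0:\dots:0:1]$, the
functions $x_1,\dots,x_n$ are local coordinates, and $x_0$ is a unit times $x_1^d+\dots+x_n^d$. Hence
$\lct(X;\dv x_0)\le\min\{1,n/d\}$, which gives the opposite inequality.
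\end{proof}

\section{Proof of Corollary \ref{cor:exact}}\label{section:proof-cor}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
If $r\ge a_0+m$, then $a=a_0$, and Theorem \ref{thm:qs} gives $\alpha(X)\ge a_0/r$. Conversely, $\dv x_0$
is a nonzero effective Weil divisor on $X$, so its log canonical threshold is at most $1$. By
\eqref{eq:alpha}, we get $\alpha(X)\le a_0/r$.

If $X$ is smooth, then $m=1$. Moreover, a smooth well-formed Fano weighted complete intersection
has $H^0(X,\cO_X(1))\ne0$ by \cite{PST17}, so $a_0=1$. The hypothesis then becomes $r\ge2$.
\end{proof}

\end{document}
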